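\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\newcommand{\de}{\setminus}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\SAT}{\mathsf{3SAT}}

\title{\bf How Fast Can CIS Graphs Be Recognized?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\em CIS} if no maximal clique is disjoint from a maximal stable set. Tao, Yang, and Zang recently proved that
recognizing these graphs is $\coNP$-complete. We sharpen both halves of their theorem. First, every $n$-vertex graph that is not CIS has
a certificate of $O(\sqrt{n\log n})$ bits, so CIS graphs can be recognized in time $2^{O(\sqrt{n\log n})}$. The power $1/2$ cannot
be lowered unless $\SAT$ with $m$ clauses can be solved in time $2^{O(m^{1-\varepsilon})}$ for some $\varepsilon>0$. Second, hardness persists
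on weakly chordal graphs and extends to every class between the CIS graphs and the triangle graphs. This proves a conjecture of
Kloks, Lee, Liu, and M\"uller, and shows that general partition graphs and equistable graphs are $\coNP$-hard to recognize.
\end{abstract}

\section{Introduction}

The study of how maximal cliques meet maximal stable sets goes back to Grillet \cite{G}, who found a four-element configuration
whose absence from a finite partially ordered set forces every maximal chain to meet every maximal antichain. The corresponding property
of graphs is known as {\em CIS}: a graph has it if no maximal clique is disjoint from a maximal stable set. (Our graphs are finite
and simple, and ``maximal'' always refers to inclusion.) Accounts of the subject can be found in \cite{ABG,BGM}. In the 1990s, Chv\'atal asked for
the complexity of testing this property; see \cite{TYZ,Za}. Polynomial-time algorithms were found for special classes, such as line
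graphs \cite{BGM} and claw-free graphs \cite{AGM}. The general problem was conjectured to be polynomial in \cite{ABG} and
$\coNP$-complete in \cite{ZZ}, and Tao, Yang, and Zang \cite{TYZ} have now proved the second conjecture. Their theorem leads to a quantitative
form of Chv\'atal's question.

\vskip 2mm
\noindent {\bf Problem}. {\em How much time is needed to recognize CIS graphs with $n$ vertices?}
\vskip 2mm

The known results leave a wide gap here.

From above, we know of no earlier bound better than the $2^{O(n)}$ given by exhaustive search. Examining the cliques one at a time offers
little hope, because $\SAT$ reduces to the question whether a single given clique meets every maximal stable set, and the
graph in that reduction has linear size \cite{Za,HMR}.

From below, the reduction in \cite{TYZ} turns a formula with $m$ clauses into a graph with $O(m^2)$ vertices. An algorithm running in time
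$2^{O(n^{1/2-\varepsilon})}$ would therefore solve $\SAT$ in time $2^{O(m^{1-2\varepsilon})}$, which no known algorithm does. For running times
between $2^{\sqrt n}$ and $2^n$, however, the reduction gives no information.

Our main result shows that the lower end is essentially the right one.

\vskip 2mm
\noindent {\bf Theorem 1}. {\em Every $n$-vertex graph that is not CIS has a certificate of this fact that consists of $O(\sqrt{n\log n})$ bits and
can be checked in polynomial time. Consequently, CIS graphs can be recognized deterministically in time $2^{O(\sqrt{n\log n})}$ and polynomial space.}
\vskip 2mm

Thus the power of $n$ in the exponent is exactly $1/2$, unless $\SAT$ can be solved in time $2^{O(m^{1-\varepsilon})}$ for some $\varepsilon>0$. With the
same proviso, no polynomial-time reduction can replace the $O(m^2)$ vertices of \cite{TYZ} by $O(m^{2-\delta})$ for any $\delta>0$.
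(We do not appeal to the Exponential Time Hypothesis, which recent preprints are reported to refute; see \cite{CLZXL}.) A factor $\sqrt{\log n}$ remains.
Certificates of $O(\sqrt n)$ bits would correspond exactly to the $O(m)$ bits of a truth assignment, and we have not been able to decide whether they exist.

We also strengthen the hardness half of the theorem in \cite{TYZ}. A graph $G$ is a {\em triangle graph} if, for every maximal stable set $S$ and
every edge $uv$ of $G-S$, some vertex of $S$ is adjacent to both $u$ and $v$. (The name is also used for an unrelated class of intersection graphs.)
It is a {\em general partition graph} if every edge lies in a clique that meets all maximal stable sets \cite{MRD}. It is {\em equistable} if,
for some nonnegative vertex weights, the maximal stable sets are precisely the sets of weight one. By results in \cite{MPS,MRD,MM},
collected with all definitions in \cite[Sections 2--4]{BGM},
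\[
\mbox{CIS}\ \subseteq\ \mbox{general partition}\ \subseteq\ \mbox{strongly equistable}\ \subseteq\ \mbox{equistable}\ \subseteq\ \mbox{triangle}.
\]
Recognition of the last four classes is listed as open in \cite[Section 9]{BGM}, and Kloks, Lee, Liu, and M\"uller \cite{KLLM} conjectured that it is
$\coNP$-complete for triangle graphs. Hujdurovi\'c, Milani\v{c}, and Ries \cite{HMR} left the case of general partition graphs open also for
{\em weakly chordal} inputs. These are the graphs $G$ such that neither $G$ nor its complement $\overline G$ has an induced cycle of length at least five; they
are all perfect \cite{H}.

\vskip 2mm
\noindent {\bf Theorem 2}. {\em From an instance of $\SAT$ with $m$ clauses one can construct, in polynomial time, a weakly chordal graph $G$ with $O(m^2)$
vertices such that $G$ is CIS if the instance is unsatisfiable, and neither $G$ nor $\overline G$ is a triangle graph if it is satisfiable.}
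\vskip 2mm

Hence every class that contains the CIS graphs and is contained in the triangle graphs is $\coNP$-hard to recognize, even among weakly chordal graphs. This
applies to all five classes above. For CIS graphs and triangle graphs, membership in $\coNP$ is clear from the definitions, so these two problems are
$\coNP$-complete on weakly chordal graphs.

Finally, graphs with clique number $\omega$ can be tested for the CIS property in time $n^{O(\omega)}$. Indeed, a clique misses some maximal stable set
if and only if it is dominated by at most $\omega$ pairwise nonadjacent vertices outside it; see \cite{HMR}. Our last result shows that $\omega$ cannot be removed from
the exponent unless $\mathsf{FPT}=\mathsf{W[1]}$.

\vskip 2mm
\noindent {\bf Theorem 3}. {\em Recognizing CIS graphs is $\mathsf{coW[1]}$-hard when parameterized by the clique number.}
\vskip 2mm

The construction behind Theorems 2 and 3 generalizes that of \cite{TYZ}, which in turn extends the literal--clause graph of
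\cite{CS,SS,Za}. For Theorem 2 we use essentially the graph of \cite{TYZ}; the new points are its weak chordality and the stronger conclusion for satisfiable instances.
The proof of Theorem 1 is independent of this construction. It draws on the view of maximal stable sets as partitions of a family of cliques, due to
McAvaney, Robertson, and DeTemple \cite{MRD}, and on the device of Kleitman and Winston \cite{KW} of first guessing a few vertices of high degree.

\section{Proof of Theorem 1}

Let $G=(V,E)$ be a graph with $n\ge 2$ vertices, given in some fixed order. We write $N(v)$ for the set of neighbors of a vertex $v$. For $X\subseteq V$, we write $N[X]$ for
the set of vertices that lie in $X$ or have a neighbor in $X$, and $N[v]:=N[\{v\}]$. For a stable set $X$, let $\cl(X)$ be the maximal stable set obtained from
$X$ by scanning the vertices in order and adding each one that has no neighbor in the current set. With logarithms to base $2$, put
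\[
d:=\lceil \sqrt{n\log n}\,\rceil \qquad\mbox{and}\qquad r:=\max\{2,\lfloor n/d\rfloor\}.
\]
We shall construct a short list $\LL(G)$ of maximal stable sets, such that $G$ is CIS if and only if every member of $\LL(G)$ meets every member of $\LL(\overline G)$.
The list is defined by two rules.

\begin{enumerate}[leftmargin=36pt]
\item[(1)] For every stable set $I$ with $|I|\le r$, the set $\cl(I)$ belongs to $\LL(G)$.
\item[(2)] For every such $I$, every vertex $s\notin N[I]$ with $|N[s]\de N[I]|<d$, and every stable set $T\subseteq N(s)\de N[I]$, the set
$S':=\cl(I\cup T)$ belongs to $\LL(G)$. If $(S'\de T)\cup\{s\}$ is stable, then $\cl((S'\de T)\cup\{s\})$ also belongs to $\LL(G)$.
\end{enumerate}

\noindent To specify a member of the list, we name at most $r+1$ vertices, give one bit for each vertex of $N(s)\de N[I]$ when (2) is used, and say which of the three kinds of
sets is meant. Since $r\log n\le \sqrt{n\log n}+2\log n$,

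(3) each member of $\LL(G)$ can be computed in polynomial time from $G$ and a string of $O(\sqrt{n\log n})$ bits.

\vskip 2mm
Call a family $\FF$ of maximal cliques of $G$ {\em covering} if every vertex and every edge of $G$ lies in some member of $\FF$. Fix such a family. A
maximal stable set is {\em good} if it meets all members of $\FF$, and {\em bad} otherwise. A stable set is {\em doomed} if every maximal
stable set containing it is bad. Note that $\LL(G)$ does not depend on $\FF$.

The idea behind rule (2) is as follows. We would like to guess a minimal doomed set $J$, but $J$ may be too large. However, once a vertex $s$ is removed from $J$, the rest extends to
a good set $S$. The neighbors of $s$ in $S$ then determine which members of $\FF$ are met by the remaining vertices of $S$, and this is all that we need to know about those vertices.
So we guess the neighbors instead of $J$. The set $I$ serves only to make the neighborhood of $s$ small. The next two statements make this precise.

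\vskip 2mm
(4) Let $S$ and $S'$ be good maximal stable sets, let $T\subseteq S\cap S'$, and put $R:=S\de T$ and $R':=S'\de T$. Then $R$ and $R'$ meet the same members of $\FF$,
and $N[R]=N[R']$.

A clique and a stable set share at most one vertex. Hence each $Q\in\FF$ has exactly one vertex in $S$, and so $Q$ meets $R$ if and only if it misses $T$. The same holds for
$R'$, which gives the first assertion. As $\FF$ is covering, $N[X]$ is the union of the members of $\FF$ that meet $X$, for every $X\subseteq V$. So the second assertion follows from the first.

\vskip 2mm
(5) In the setting of (4), suppose that $s\notin N[R]$ and that $R\cup\{s\}$ is doomed. Then $R'\cup\{s\}$ is stable and doomed.

By (4) we have $s\notin N[R']$, so $R'\cup\{s\}$ is stable. Consider any maximal stable set containing it, and write this set as $R'\cup W$ with $W\cap R'=\emptyset$. Then $s\in W$,
$W\cap N[R']=\emptyset$, and $N[W]\cup N[R']=V$. Since $N[R]=N[R']$, the set $R\cup W$ is also a maximal stable set. It contains $R\cup\{s\}$, so it misses some $Q\in\FF$.
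By (4), $R'$ misses $Q$ as well. Hence $R'\cup W$ is bad, and (5) follows.

\vskip 2mm
(6) If $G$ has a bad maximal stable set, then $\LL(G)$ contains one.

A bad maximal stable set is doomed, so there is a doomed set $J$ that is minimal under inclusion. Start with $I=\emptyset$. As long as some $s\in J\de I$ satisfies
$|N[s]\de N[I]|\ge d$, add $s$ to $I$. Each step enlarges $N[I]$ by at least $d$ vertices, so the final set $I$ has at most $r$ elements. There are two possibilities.

Case 1. $I=J$.

Then $\cl(I)$ is bad, and it belongs to $\LL(G)$ by (1).

Case 2. There is a vertex $s\in J\de I$.

Since $J$ is stable, $s\notin N[I]$. Since the process has stopped, $|N[s]\de N[I]|<d$. By the minimality of $J$, some good maximal stable set $S$ contains $J\de\{s\}$, and
$s\notin S$ because $J$ is doomed. Let $T:=S\cap N(s)$. Then $T\cap J=\emptyset$, as $J$ is a stable set containing $s$. Thus $T$ and $I$ are disjoint subsets of the stable set $S$, which gives
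$T\subseteq N(s)\de N[I]$. So rule (2) applies to $I$, $s$, and $T$, and $S':=\cl(I\cup T)$ belongs to $\LL(G)$.

If $S'$ is bad, we are done. Otherwise $S$, $S'$, and $T$ are as in (4). The set $R=S\de T$ contains $J\de\{s\}$, and $s\notin N[R]$. Therefore $R\cup\{s\}$ is a stable set containing
$J$, and hence is doomed. By (5), $(S'\de T)\cup\{s\}$ is stable and doomed. So $\cl((S'\de T)\cup\{s\})$ is bad, and it belongs to $\LL(G)$ by (2). This establishes (6).

\vskip 2mm
We can now show that $G$ is CIS if and only if every member of $\LL(G)$ meets every member of $\LL(\overline G)$.

{\bf Necessity.} The members of $\LL(G)$ are maximal stable sets of $G$, and those of $\LL(\overline G)$ are maximal cliques of $G$. If $G$ is CIS, then they meet.

{\bf Sufficiency.} Suppose that $G$ is not CIS. Apply (6) to $G$, with $\FF$ the family of all its maximal cliques. We find that some member of $\LL(G)$ is disjoint from some maximal clique $C$ of $G$.
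Now pass to $\overline G$. The members of $\LL(G)$ are maximal cliques of $\overline G$, and they form a covering family by (1), because $r\ge 2$. With respect to this family, $C$ is a bad maximal stable
set of $\overline G$. Applying (6) to $\overline G$ with $\FF=\LL(G)$, we obtain a member of $\LL(\overline G)$ that is disjoint from a member of $\LL(G)$.

\vskip 2mm
Hence a graph that is not CIS is certified by two strings as in (3), one for $G$ and one for $\overline G$. The verifier computes the two sets and checks that they are disjoint. Trying all pairs
of strings takes time $2^{O(\sqrt{n\log n})}$ and polynomial space. Theorem 1 is proved.

\section{Proofs of Theorems 2 and 3}

Both theorems come from one construction. Its input is a graph $A$ and subsets $X_1,\ldots,X_m$ of $V(A)$, where $m\ge 1$, subject to two conditions.

(7) Some component of $A$ is a single edge $ab$, and neither $a$ nor $b$ lies in any $X_j$.

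(8) The graph $A-X_j$ is CIS for each $j$.

\noindent A {\em transversal} is a stable set of $A$ that meets every $X_j$. We extend $A$ to a graph $G$ by adding the following vertices and edges, and no others.

\begin{enumerate}[leftmargin=36pt]
\item[(9)] For each $j$, add a set $H_j:=\{v^j: v\in V(A)\de X_j\}$ of new vertices. For each edge $uv$ of $A-X_j$, add the edges $u^jv^j$, $uv^j$, and $u^jv$.
\item[(10)] Join each vertex of $H_j$ to each vertex of $X_j$, and to each vertex of $H_i$ for all $i\ne j$.
\end{enumerate}

\noindent The graph $G$ has at most $(m+1)|V(A)|$ vertices. The set $D_j:=(V(A)\de X_j)\cup H_j$ induces the graph obtained from $A-X_j$ by doubling every vertex, and every vertex of $H_j$
is adjacent to all vertices outside $D_j$. The point of the construction is that a stable set using $H_j$ is confined to $D_j$, where condition (8) takes care of it.

\vskip 2mm
(11) If a maximal stable set $S$ of $G$ meets some $H_j$, then it meets every maximal clique of $G$.

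By (10), $S\subseteq D_j$. For $v\in V(A)\de X_j$, the vertices $v$ and $v^j$ are nonadjacent and have the same neighbors in $D_j$, so $S$ contains both or neither. It follows
that $T:=S\cap V(A)$ is a maximal stable set of $A-X_j$. Let $Q$ be a maximal clique of $G$, and let $K$ be the set of all $v\in V(A)\de X_j$ with $v\in Q$ or $v^j\in Q$. By (9), $K$ is a clique of $A-X_j$.
If some vertex $v\notin K$ of $A-X_j$ were adjacent to all of $K$, then $v^j$ would lie outside $Q$ and be adjacent to all of $Q$, by (9) and (10). So $K$ is a maximal clique of $A-X_j$. By (8), there is a vertex
$v\in K\cap T$. Both $v$ and $v^j$ lie in $S$, and one of them lies in $Q$. Thus (11) holds.

\vskip 2mm
(12) If there is no transversal, then $G$ is CIS.

By (11), it is enough to show that every maximal stable set $S$ of $G$ contained in $V(A)$ is a transversal. By (7), $S$ contains exactly one of $a$ and $b$, say $a$. For each $j$, the vertex $a^j$ has a neighbor in $S$.
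Its neighbors in $V(A)$ are $b$ and the vertices of $X_j$, so $S$ meets $X_j$, as required.

\vskip 2mm
(13) If there is a transversal, then $G$ is not a triangle graph, and in particular is not CIS.

Extend the transversal to a maximal stable set $S$ of $A$. By symmetry, assume that $a\in S$. Since $S$ meets every $X_j$, it is a maximal stable set of $G$ by (10). Both ends of the edge $ba^1$ lie outside $S$. The only
neighbor of $b$ in $S$ is $a$, which is not adjacent to $a^1$. This gives (13).

\vskip 3mm
\noindent {\bf Proof of Theorem 2.} Take an instance of $\SAT$ with $m\ge 1$ clauses and at most $3m$ variables. We may assume that no clause contains a literal together with its negation. Add one
variable that occurs in no clause, and call its literals $a$ and $b$. Let $A$ be the graph whose vertices are the literals and whose edges join each literal $x$ to its negation $\bar x$.
Let $X_j$ be the set of literals in the $j$th clause. The maximal cliques of $A-X_j$ are its components, so (7) and (8) hold. A transversal exists if and only if the instance is satisfiable, and $G$ has $O(m^2)$ vertices.
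Apart from the extra variable, $G$ is the graph of \cite{TYZ} with each clause vertex replaced by nonadjacent twins.

We show that $G$ is weakly chordal. Each $H_j$ induces a graph of maximum degree at most one. An induced four-vertex path has a connected complement, so by (10) the set $H_1\cup\cdots\cup H_m$ contains no such path.
Moreover, if $x\in X_j$, then $\bar x$ has no neighbor in $H_j$; and if $x,\bar x\notin X_j$, then $\bar x^j$ is the only neighbor of $x$ in $H_j$. Consequently:

(14) A literal with two neighbors in $H_j$ is adjacent to all of $H_j$. If both $x$ and $\bar x$ have a neighbor in $H_j$, then each has exactly one, and these two neighbors are adjacent.

\vskip 2mm
(15) $G$ has no induced cycle of length at least five.

Suppose that $Z$ is such a cycle. As $Z$ contains an induced four-vertex path, it contains a literal $x$. If $\bar x$ is also on $Z$, then the other neighbors of $x$ and $\bar x$ on $Z$ are two nonadjacent vertices outside $V(A)$.
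By (10) they lie in the same $H_j$, contrary to (14). So no two literals on $Z$ are adjacent. The two neighbors $h,h'$ of $x$ on $Z$ are nonadjacent and hence lie in the same $H_j$. By (14), $x$ is adjacent to all of $H_j$,
so $Z$ has no third vertex in $H_j$. It has no vertex in $H_i$ with $i\ne j$ either, since that vertex would be a second common neighbor of $h$ and $h'$. Thus the path $Z-\{x,h,h'\}$, which has at least two vertices, consists of
literals. This contradiction proves (15).

\vskip 2mm
(16) $\overline G$ has no induced cycle of length at least five.

Suppose that $Z$ is such a cycle. The five-cycle is self-complementary, so $Z$ has length at least six by (15). Below, adjacency refers to $G$; thus two vertices of $Z$ are adjacent exactly when they are not consecutive on $Z$.
An {\em arc} is the vertex set of a subpath of $Z$. A nonempty subset of $V(Z)$ that induces a graph of maximum degree at most one in $G$ is either an arc with at most three vertices or a pair of nonconsecutive vertices.
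This applies to the set $L$ of literals on $Z$, which is nonempty because four consecutive vertices of $Z$ induce a path in $G$. Also, by (10), every arc disjoint from $L$ lies in a single $H_j$, and so has at most three vertices.

Case 1. $L$ is an arc.

Then $L$ and $V(Z)\de L$ are arcs with exactly three vertices each, and the latter lies in some $H_j$. An end of $L$ is adjacent to exactly two vertices of $V(Z)\de L$, contrary to (14).

Case 2. $L$ is a pair of nonconsecutive vertices.

Then $L=\{x,\bar x\}$ for some literal $x$. One of the two arcs between $x$ and $\bar x$ has at least two vertices, and it lies in some $H_j$. Let $h$ be its end next to $\bar x$, and $h'$ its end next to $x$.
Then $x$ is adjacent to $h$, and $\bar x$ is adjacent to $h'$. By (14), $h$ and $h'$ are adjacent, so they are not consecutive and the arc has an interior vertex. That vertex is a second neighbor of $x$ in $H_j$,
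again contrary to (14). This establishes (16).

\vskip 2mm
The graph required by the theorem is the disjoint union $G^*$ of $G$ and a copy of $\overline G$. Cycles of length at least five and their complements are connected, so $G^*$ is weakly chordal by (15) and (16).

Suppose that the instance is unsatisfiable. By (12), $G$ is CIS, and hence so is $\overline G$. Every maximal clique of $G^*$ lies in one of the two parts, and every maximal stable set of $G^*$ contains a maximal stable set of each part.
So $G^*$ is CIS.

Suppose that the instance is satisfiable. By (13), $G$ has a maximal stable set $S$ and an edge $uv$ of $G-S$ whose ends have no common neighbor in $S$. Adding to $S$ a maximal stable set of the other part shows that $G^*$ is not a triangle graph.
The complement of $G^*$ consists of $\overline G$ and a copy of $G$, with all edges between them. The copy of $S$ is a maximal stable set there, so this graph is not a triangle graph either. Theorem 2 is proved.

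\vskip 3mm
\noindent {\bf Proof of Theorem 3.} Deciding whether a graph $F$ has a clique of size $k$ is $\mathsf{W[1]}$-complete with parameter $k$ \cite{DF}. Given $F$ and $k$ with $1\le k\le |V(F)|$, let $B$ be the bipartite graph on the
triples $(u,i,p)$, where $u\in V(F)$, $1\le i\le k$, and $p\in\{1,2\}$. Its edges join $(u,i,1)$ to $(v,j,2)$ whenever $i=j$ and $u\ne v$, or $i\ne j$ and $uv\notin E(F)$. Obtain $A$ from $B$ by adding a separate edge $ab$ and,
for each edge $e$ of $B$, a vertex $z_e$ adjacent to just the two ends of $e$. The $m=2k$ prescribed subsets are $X_{i,p}:=\{(u,i,p):u\in V(F)\}$.

Condition (7) is clear. To check (8), let $X\subseteq V(B)$ and let $K$ be a maximal clique of $A-X$. If $K$ contains $a$ or some $z_e$, then $K$ is the closed neighborhood of that vertex in $A-X$. Otherwise $K\subseteq V(B)$,
and $K$ is not contained in any edge $e$ of $B$, since $z_e$ could then be added. So $K$ is an isolated vertex. In every case $K$ is a closed neighborhood, and therefore meets all maximal stable sets of $A-X$.

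A transversal contains vertices $(u_i,i,1)$ and $(v_i,i,2)$ for $1\le i\le k$. Its stability forces $u_i=v_i$ for all $i$, and $u_iv_j\in E(F)$ for $i\ne j$. So $u_1,\ldots,u_k$ form a clique of size $k$ in $F$.
Conversely, such a clique gives the transversal $\{(u_i,i,p):1\le i\le k,\ p\in\{1,2\}\}$. By (12) and (13), $G$ is CIS if and only if $F$ has no clique of size $k$.

The graph $G$ can be built in polynomial time. Its vertex set is the union of $V(A)$ and the $2k$ sets $H_j$, each of which induces a copy of a subgraph of $A$. As $A$ has clique number at most three, $G$ has clique number at most $6k+3$. Theorem 3 is proved.

\end{document}
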